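\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathrm i}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sch\"utz-type particle systems]{Sch\"utz-type particle systems: Exact solution and KPZ universality for the whole class}
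\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hitting time formula of Matetski and Remenik applies to Markov chains with Sch\"utz-type determinantal transition probabilities whose one-particle generating function is analytic and zero-free on an annulus. This hypothesis is removed. The one-particle laws which define a chain for every number of particles are determined: besides the known variants of TASEP, they give a family of long-range systems which need not be attractive and may have heavy-tailed jumps. Every non-deterministic chain in the class with exponential tails is shown to converge to the KPZ fixed point, from general one-sided initial data and at all densities below an explicit threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The transition probabilities of the totally asymmetric simple exclusion process (TASEP) are determinants \cite{Sch}. With other one-particle laws inside, the same determinant describes PushASEP and several discrete time systems \cite{BF,DW}. For TASEP, the biorthogonalization problem derived from it in \cite{Sas,BFPS} was solved in \cite{MQR} in terms of random walk hitting times, and the scaling limit of the solution defines the \emph{KPZ fixed point}.

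Matetski and Remenik \cite[Thm.~1.2]{MR} extended the hitting time formula to any Markov chain with transition probabilities of this form, provided that the generating function $\varphi$ of the one-particle law is analytic and zero-free on an annulus around the unit circle. Their work leaves open whether this hypothesis is needed, which chains exist, and whether they converge to the KPZ fixed point.

The purpose of this article is to address these three questions. We prove a formula of the same shape with no hypothesis on $\varphi$. We find all the laws which give a chain for every number of particles. We then use their structure to show that a single contour, a lemniscate which depends only on the density, is a path of descent for all of them. This leads to convergence to the KPZ fixed point without any model-specific computation.

\subsection{Notation and conventions}

We write $\set N=\{1,\dots,N\}$, $\Omega_N=\{x\in\Z^N:x_1>\dots>x_N\}$ and $\la x\ra=1+|x|$. The coefficient of $w^k$ in $f$ is $[w^k]f$. Contours are positively oriented, and $c,C$ are positive constants which may change from line to line. A Fredholm determinant $\det(I-K)$ means the series of principal minors of $-K$, so it is invariant under conjugation of $K$.

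\subsection{Main results}

Let $p$ be a probability law on $\Z$ and $\varphi(w)=\sum_xp(x)w^x$. Put $F_0=p$, $F_{n+1}(x)=\sum_{x'\ge x}F_n(x')$ and $F_{n-1}(x)=F_n(x)-F_n(x+1)$. For $x,y\in\Omega_N$ let
\begin{equation}\label{G}
G_p(y,x)=\det\big[F_{j-i}(x_i-y_j)\big]_{i,j\in\set N}.
\end{equation}
If $\varphi$ converges for $1<|w|<R$, then $F_n(x)=\frac1{2\pi\I}\oint(w-1)^{-n}w^{n-x-1}\varphi(w)\,dw$, and \eqref{G} is the determinant of \cite{MR}. We will see in Sec.~\ref{sec:general} that if $G_p\ge0$ for some $N\ge2$, then $G_p$ is a Markov kernel and $p$ has an exponential right tail.

Fix $\theta\in(0,1)$ and $\vartheta=(1-\theta)/\theta$. Let $B$ be the random walk with transition matrix $Q(x,x')=\vartheta\theta^{x-x'}\one_{x>x'}$, and let $\tau=\min\{k\ge0:B_k>y_{k+1}\}$. For a generating function $\psi$ with $\psi(1)=1$, define
\begin{align*}
\cS_{-n}(z,x)&=\vartheta^{1-n}\theta^{x-z}\,[w^{x-z+n}]\,(1-w)^n\psi(w),\\
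\bar\cS_n(z,x)&=\vartheta^{n-1}\theta^{z-x}\,[v^{n-1}]\,(1-v)^{x-z+n-1}/\psi(1-v).
\end{align*}
The second line involves only the Taylor polynomial of $\psi$ at $1$ of degree $n-1$, that is, $n-1$ moments. The kernel of interest is
\begin{equation}\label{K}
K(n,x;n',x')=-Q^{n'-n}(x,x')\one_{n<n'}+\sum_z\cS_{-n}(z,x)\,\E_{B_0=z}\big[\bar\cS_{n'-\tau}(B_\tau,x')\one_{\tau<n'}\big].
\end{equation}
Finally let $\bar\chi_a(n_i,x)=\one_{x\le a_i}$.

\begin{thm}\label{thm:formula}
Let $N\ge2$, suppose that $G_p\geq0$ on $\Omega_N$, and let $X$ have law $G_p(y,\cdot)$. Fix $1\le n_1<\dots<n_m\le N$, $a\in\mathbb R^m$ and an integer $M\ge y_1-a_m$. Let $\xi$ have law $p$ and put $\psi(w)=\E\,w^{\max\{\xi,-M\}}$. Then
\begin{equation}\label{fred}
\PP\big(X(n_i)>a_i,\ i\in\set m\big)=\det\big(I-\bar\chi_aK\bar\chi_a\big)_{\ell^2(\{n_1,\dots,n_m\}\times\Z)}.
\end{equation}
If $\E|\xi|^s<\infty$ for some $s>n_m-1$, then \eqref{fred} also holds with $\psi=\varphi$.
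\end{thm}

To treat a chain at time $t$, take for $p$ the law of $X_t(1)-y_1$. The choice $\psi=\varphi$ then gives the formula of \cite[Thm.~1.2]{MR}. That theorem assumes that $\varphi$ is analytic and zero-free on $\{\rho\le|w|\le\bar\rho\}$ for some $\rho<\theta<1<\bar\rho$, and we will use it in this form as an input.

Call $p$, or $\varphi$, \emph{admissible} if $G_p\ge0$ on $\Omega_N$ for every $N$.

\begin{thm}\label{thm:class}
The following are equivalent:
\begin{enumerate}
\item[(a)] $p$ is admissible.
\item[(b)] For every $N$, $G_p(y,\cdot)\ge0$ when $y=(-1,\dots,-N)$.
\item[(c)] There are $d\in\Z$, $\gamma\ge0$, summable sequences $\alpha_i\in[0,1)$ and $\beta_i^\pm\ge0$, and a measure $\nu$ on $[0,1)$ with $\int(1-u)^{-1}\nu(du)<\infty$, such that
\end{enumerate}
\begin{equation}\label{rep}
\varphi(w)=w^de^{\gamma(w-1)}\prod_{i\ge1}\frac{(1-\alpha_i)(1+\beta_i^+w)(1+\beta_i^-/w)}{(1-\alpha_iw)(1+\beta_i^+)(1+\beta_i^-)}\,\exp\int\Big(\frac1{w-u}-\frac1{1-u}\Big)\nu(du).
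\end{equation}
Every function of the form \eqref{rep} generates a probability law. The kernels of admissible laws satisfy $G_pG_{p'}=G_{p*p'}$.
\end{thm}

So each admissible $\varphi$ defines a chain $X_t$ whose transition kernel at time $t$ is given by $\varphi^t$. The examples in \cite{MR} to which their Thm.~1.2 applies have $\nu$ built from an atom at $0$ and Lebesgue measures on intervals $[0,q]$. In \eqref{rep} the measure is arbitrary.

We turn to the scaling limit. Let $u_*$ be the maximum of the support of $\nu$, with $u_*=0$ if $\nu=0$. By Pringsheim's theorem, $u_*<1$ exactly when $p$ has exponential tails. Suppose that $\varphi$ is not a monomial, fix $\theta\in(u_*,1)$, and set
\[
J(w)=w(1-w)\frac{\varphi'(w)}{\varphi(w)},\qquad r=J(\theta)+(1-\theta)J'(\theta).
\]
By Lem.~\ref{lem:descent}, $J''(\theta)<0$ and $r>0$. The units of height and of particle label are $\delta^{-1}$ and $L$, where
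\[
\delta=\Big(\frac{2(1-\theta)}{\theta^2|J''(\theta)|\,t}\Big)^{1/3},\qquad L=\frac{2(1-\theta)^2}{\theta\delta^2}.
\]
For each $t$ take initial data $y_1>y_2>\cdots$ of density approximately $1-\theta$, and put
\[
g_t(s)=\delta\Big(y_{\lfloor sL\rfloor+1}+\frac{\lfloor sL\rfloor}{1-\theta}\Big),\qquad s\ge0.
\]
Let $g:[0,\infty)\to(-\infty,\infty]$ be lower semicontinuous and not identically $\infty$. We write $g_t\to g$ if the following hold:
\begin{itemize}
\item $g_t(s)\ge-A(1+s)$ for some $A>0$ which does not depend on $t$;
\item $\liminf g_t(s_t)\ge g(s)$ whenever $s_t\to s$, and for each $s$ there are $s_t\to s$ with $g_t(s_t)\to g(s)$.
\end{itemize}
This is convergence of $-g_t$ in the space UC of \cite{MQR}.

\begin{thm}\label{thm:kpz}
Let $\varphi$ be admissible and not a monomial, let $\theta\in(u_*,1)$, and suppose that $g_t\to g$. Define
\[
\fh_t(\bx)=-\delta\Big(X_t(n)+\frac{n-tJ(\theta)}{1-\theta}\Big),\qquad n=\lfloor rt-L\bx\rfloor .
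\]
As $t\to\infty$, the finite dimensional distributions of $\fh_t$ converge to those of the KPZ fixed point $\fh(1,\cdot)$, started from $\fh_0(\bx)=-g(-\bx)$ for $\bx\le0$ and $\fh_0(\bx)=-\infty$ for $\bx>0$.
\end{thm}

The constants in the scaling are defined through the analyticity of $\varphi$ at $\theta$, and we make no claim for $\theta\le u_*$. The limit is taken at a single time. We do not treat the systems with memory of \cite[Thm.~1.4]{MR}.

\subsection*{Outline}

Sec.~\ref{sec:models} constructs the particle systems and proves (c)$\Rightarrow$(a) in Thm.~\ref{thm:class}. Thms.~\ref{thm:formula} and \ref{thm:kpz} are proved in Secs.~\ref{sec:formula} and \ref{sec:kpz}. In Sec.~\ref{sec:factor} the implication (b)$\Rightarrow$(c) is reduced to the case of left jumps, which is handled in Appdx.~\ref{app}. Since (a)$\Rightarrow$(b) is trivial, this completes the proof of Thm.~\ref{thm:class}.

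\section{The particle systems in discrete and continuous time}\label{sec:models}

\subsection{General properties of the determinant}\label{sec:general}

It is convenient to use $z=1/w$, $H(z)=\varphi(1/z)=\sum_kh_kz^k$, and the weakly increasing coordinates $\lambda_i=-x_i-i$ and $\mu_i=-y_i-i$. Expand $(1-z)^{-1}$ in powers of $z$, and write
\[
H_k=(1-z)^{-k}H=\sum_lh^{(k)}_lz^l,\qquad \rho_{k,l}(f)=[z^l](1-z)^kf.
\]
Then \eqref{G} becomes
\begin{equation}\label{GH}
G_H(\mu,\lambda)=\det\Big[\rho_{i,\lambda_i+i}\big(z^{\mu_j+j}(1-z)^{-j}H\big)\Big]_{i,j\in\set N}.
\end{equation}
We also use this definition when $H(1)\neq1$. We call $H$ \emph{step-positive} if $G_H(0,\lambda)\ge0$ for all $N$ and $\lambda$, which is condition (b).

Since $\rho_{k+1,l}=\rho_{k,l}-\rho_{k,l-1}$, the sum of the last row of \eqref{GH} over $\lambda_N\ge\lambda_{N-1}$ is $(0,\dots,0,H(1))$ minus the previous row. Hence, if $H(1)=1$, summing out the last particle gives the kernel for $N-1$ particles. In particular the rows of $G_p$ sum to $1$.

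\begin{lem}\label{lem:minors}
Suppose that $G_H(0,\cdot)\ge0$ for $n$ particles. Then $\det[h^{(k)}_{l_i-j}]_{i,j\in\set n}\ge0$ for all $k\ge n-1$ and $l_1<\dots<l_n$. If $n\ge2$, then $h_l$ decays exponentially as $l\to-\infty$.
\end{lem}

\begin{proof}
The families $z^j(1-z)^{-j}$ and $z^j(1-z)^{-n}$, $j\in\set n$, differ by a unitriangular transformation. So for $k=n-1$ our minor is \eqref{GH} with $\mu=0$ and rows $\rho_{1,l_i}$. Replace row $i\ge2$ by
\[
\rho_{1,l_i}-\rho_{1,l_{i-1}}=\sum_{l_{i-1}<l\le l_i}\rho_{2,l},
\]
expand, and repeat with the rows $i\ge3$, and so on. This is the interlacing expansion of \cite{Sas}, and it writes the minor as a finite sum of terms $G_H(0,\lambda)$.

For two particles we get $(h^{(1)}_l)^2\ge h^{(1)}_{l-1}h^{(1)}_{l+1}$. A log-concave distribution function has an exponential lower tail, so the last claim follows, and all the $h^{(k)}_l$ are finite. One more round of row subtractions writes a minor for $k+1$ as a sum of minors for $k$.
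\end{proof}

\subsection{Discrete time}

The following step is the building block of the new systems.

\begin{prop}\label{prop:step}
Let $H=(1-az)/(1-bz)$ with $0\le b<1$ and $a\le b$. Then $G_H(\mu,\lambda)=0$ unless $\lambda_i\ge\mu_i$ for all $i$. In that case split $\set N$ into maximal runs $\{i,\dots,j\}$ such that $\lambda_k>\mu_{k+1}$ for $i\le k<j$. Then $G_H(\mu,\lambda)$ is the product, over the runs with $\lambda_j>\mu_i$, of
\begin{equation}\label{run}
(b-a)\,b^{\lambda_j-\mu_i-1}(1-a)^{j-i}.
\end{equation}
\end{prop}

\begin{proof}
By continuity we may take $b>0$. The $(i,j)$ entry of \eqref{GH} is
\[
\frac1{2\pi\I}\oint\frac{w-a}{w-b}\,(w-1)^{i-j}w^{\lambda_i-\mu_j-1}\,dw
\]
over a large circle, and it vanishes if $\lambda_i+i<\mu_j+j$. If $\lambda_k<\mu_k$, all entries with $i\le k\le j$ vanish, and so does the determinant. If $\lambda_k\le\mu_{k+1}$, those with $i\le k<j$ vanish. So the determinant factors over the runs, and a run with $\lambda_j=\mu_i$ is a single index contributing $1$.

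Consider any other run, relabelled as $\set n$. In it $\lambda_i>\mu_j$ whenever $i\ge j-1$. The residues at $b$ form a matrix of rank one, whose $(n,1)$ entry is $(b-a)(b-1)^{n-1}b^{\lambda_n-\mu_1-1}$. The residues at $0$ and $1$ form a strictly upper triangular matrix with superdiagonal entries $(1-a)/(1-b)$. The determinant of the sum is $(-1)^{n-1}$ times that $(n,1)$ entry times the product of the superdiagonal entries. This is \eqref{run}.
\end{proof}

After normalization, $a=0$ is geometric PushTASEP and $b=0$ is Bernoulli PushTASEP. For $0<a<b$ the step is not attractive: by \eqref{run}, the increasing event $\{\lambda_1\ge1,\lambda_2\ge2\}$ is more likely from $\mu=(0,0)$ than from $\mu=(0,1)$.

\begin{proof}[Proof of (c)$\Rightarrow$(a) and of the last two statements in Thm.~\ref{thm:class}]
Consider the factors $z^{\pm1}$, those of Prop.~\ref{prop:step} with $a\ne-1$, and $(1-\alpha/z)^{-1}$ with $\alpha\in[0,1)$, all normalized to equal $1$ at $z=1$. Each has a non-negative kernel. The first is a shift, and the last is TASEP with right geometric jumps \cite{DW}, \cite[Sec.~2.4]{MR}. By \cite[Prop.~A.1, Cor.~A.2]{MR},
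\begin{equation}\label{semigroup}
G_HG_{H'}=G_{HH'}
\end{equation}
whenever $H$ and $H'$ are analytic and zero-free near the unit circle. So finite products of these factors have non-negative kernels.

Every function \eqref{rep} is a limit of such products, locally uniformly on an annulus $r_0<|z|<1$. To see this, truncate the infinite product, approximate $\nu$ by finitely many atoms, and use $1+\beta/z=(\beta/z)(1+z/\beta)$ together with
\[
e^{\gamma/z}=\lim_{k\to\infty}\Big(1+\frac\gamma{kz}\Big)^k,\qquad e^{sz/(1-uz)}=\lim_{k\to\infty}\Big(\frac{1-(u-s/k)z}{1-uz}\Big)^k.
\]
The kernels converge pointwise, so $G_H\ge0$. The case $N=1$ gives $h_l\ge0$, and $\sum_lh_l=1$ because $H(z)\to1$ as $z\uparrow1$. By Scheff\'e's lemma each row of the kernels converges in $\ell^1$, so \eqref{semigroup} passes to the limit.
\end{proof}

\subsection{Continuous time}

If $d=0$ and all the $\alpha_i$ and $\beta_i^\pm$ vanish, then $\varphi^t$ is admissible for all real $t\ge0$, and $X_t$ is a continuous time chain. The derivative of its kernel at $t=0$ is linear in $\log\varphi$. The term $\gamma(w-1)$ gives TASEP jumps at rate $\gamma$. Differentiating \eqref{run} with $b=u$ and $a=u-\varepsilon$ at $\varepsilon=0$ gives the remaining jumps. A block of consecutive particles $i,\dots,j$ moves left from $y$ to $x\in\Omega_N$, where $x_k\le y_{k+1}$ for $i\le k<j$ and $x_j<y_j$, at rate
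\[
\int u^{\,y_i-x_j-(j-i)-1}(1-u)^{j-i}\,\nu(du).
\]

\begin{ex}
The choice $\nu=\delta_0$ gives PushASEP. If $\gamma=0$ and $\nu$ is Lebesgue measure on $[0,q]$, then $\varphi(w)=(1-q)/(1-q/w)$. Thus geometric PushTASEP is a continuous time chain observed at integer times. If $\gamma=0$ and $\nu(du)=\pi^{-1}\sin(\pi s)\,u^{-s}(1-u)^s\,du$ with $s\in(0,1)$, then $\varphi(w)=\exp(-(1-1/w)^s)$. The jumps have infinite mean and $\varphi$ is singular at $1$, so this chain is covered by Thm.~\ref{thm:formula} but not by \cite{MR}.
\end{ex}

\subsection{Relation to previous work}

The formula of \cite{MR} has been extended to particle-dependent speeds and memory lengths \cite{MR2} and to inhomogeneous Bernoulli jumps \cite{BLSZ}. In both cases the one-particle function is analytic. Pointwise convergence of kernels to those of the KPZ fixed point was obtained for particular discrete time models in \cite{Ara,MR2}. Full convergence is known for TASEP \cite{MQR}, for models coming from last passage percolation \cite{DV}, and for a class of exclusion processes \cite{QS}. We know of no earlier result which covers a general $\nu$.

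Two ingredients of Sec.~\ref{sec:kpz} have precedents. The lemniscate is the critical Bethe root curve of periodic TASEP \cite{BL}. The double integral with a hitting expectation in the integrand is of the type used in \cite{LL}.

Thm.~\ref{thm:class} is modelled on the Edrei--Thoma theorem \cite{Edr,Tho}. For left jumps, \eqref{GH} is a specialization of a skew dual Grothendieck polynomial, and Appdx.~\ref{app} treats the summable case of a question raised in \cite[Sec.~7]{Yel2}. Formula \eqref{run} matches the one-variable formula for the canonical dual Grothendieck polynomials of \cite{Yel1}. Non-negativity of the rates for Lebesgue measure on $[0,1]$ is, in other language, the key step in \cite{FMP}. The removal of poles in Sec.~\ref{sec:factor} follows \cite{ASW}, Lem.~\ref{lem:toeplitz} is a variant of the limit theorem of \cite{BD}, and Pad\'e tables of totally positive sequences were studied in \cite{AE}.

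\section{The Fredholm determinant formula}\label{sec:formula}

Summing out particles, we may take $N=n_m$ in \eqref{fred}. We first prove an identity which does not involve positivity.

\begin{prop}\label{prop:signed}
Let $s>N-1$, and let $q$ be a real sequence with $\sum_xq(x)=1$ and $\|q\|=\sum_x\la x\ra^s|q(x)|<\infty$. Define $K$ from the generating function $\psi$ of $q$. Then
\begin{equation}\label{signed}
\sum_{x\in\Omega_N}G_q(y,x)\prod_{i\in\set m}\one_{x_{n_i}>a_i}=\det(I-\bar\chi_aK\bar\chi_a).
\end{equation}
\end{prop}

\begin{proof}
Remove the conjugation $\vartheta^{n'-n}\theta^{x-x'}$ from \eqref{K} and sum by parts $n$ times. The kernel becomes
\begin{equation}\label{K0}
-\binom{x-x'-1}{n'-n-1}\one_{n<n',\,x'<x}+\sum_zq(x-z)\,\nabla^nE_{n'}(z,x'),
\end{equation}
where $\nabla$ is the forward difference in $z$ and $E_{n'}$ is the unconjugated hitting expectation. Since $B$ decreases strictly, $E_{n'}(z,x')$ vanishes for $z\le y_N$. For each $z$ it is a polynomial in $x'$ of degree less than $n'$, and for $z>y_1$ it is a fixed polynomial in $z-x'$. Its coefficients are polynomials in the first $N-1$ moments of $q$.

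Suppose first that $q$ is supported in $[-M,M]$. The sum in \eqref{K0} vanishes for $x\le y_N-N-M$. In a principal minor containing such a site, the row with the smallest $x$ is zero. So the right side of \eqref{signed} is a finite determinant, and it is a polynomial in $q$.

Now consider the functions
\[
\psi(w)=w^M\prod_{i=1}^{2M}\frac{1+\beta_i/w}{1+\beta_i}
\]
with distinct $\beta_i\in(0,\theta/2)$. They form an open subset of the affine space of such $q$. They are admissible and satisfy the hypothesis of \cite[Thm.~1.2]{MR}, so \eqref{signed} holds for them. Also $G_q(y,x)$ vanishes for them, and hence for all such $q$, unless $|x_i-y_i|\le M$ for all $i$. Thus both sides of \eqref{signed} are polynomials, and the identity holds for all finitely supported $q$.

It remains to show that both sides are continuous in $\|\cdot\|$. The left side is a bounded multilinear form, because $\sum_{x>x_0}|F_k(x)|\le C(x_0)\|q\|$ for $|k|<N$. For the right side, fix $0<\varepsilon_1<\dots<\varepsilon_N<s-N+1$. Multiply \eqref{K0} by $\la x\ra^{n-1+\varepsilon_n}\la x'\ra^{1-n'-\varepsilon_{n'}}$, and restrict to $x,x'\le\max_ia_i$.

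The first term is then at most $C\la x\ra^{-1-(\varepsilon_{n'}-\varepsilon_n)}$, which is summable in $x$. The second is at most
\[
C\la x\ra^{n-1+\varepsilon_n}\sum_{z>y_N-N}|q(x-z)|\,\la z\ra^{n'-n-1},
\]
where only $z\le y_1$ contribute if $n\ge n'$. For a given $\xi=x-z$ there are $O(\la\xi\ra)$ possible pairs $(x,z)$, or $O(1)$ pairs if $n\ge n'$, and both coordinates are $O(\la\xi\ra)$. So the sum over $x$ is at most $C\|q\|$.

The same estimate applies to differences. Hence the kernel depends continuously on $q$ in the norm $\sum_{(n,x)}\sup_{(n',x')}|\cdot|$. By Hadamard's inequality the Fredholm series is continuous in that norm.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:formula}]
The last statement is Prop.~\ref{prop:signed} with $q=p$. In general let $q$ be the law of $\max\{\xi,-M\}$, which has all moments by Lem.~\ref{lem:minors}. The value $F_k(x)$ depends only on the restriction of $p$ to $[x,\infty)$. On the event in \eqref{fred} we have $x_i-y_j>a_m-y_1\ge-M$ for all $i,j$. So $G_p=G_q$ there, and Prop.~\ref{prop:signed} applies.
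\end{proof}

\section{Convergence to the KPZ fixed point}\label{sec:kpz}

Throughout this section $\varphi$ and $\theta$ are as in Thm.~\ref{thm:kpz}, and $\psi=\varphi^t$. By \eqref{rep}, $\varphi$ is meromorphic outside $[0,u_*]$, with zeros in $(-\infty,0)$ and poles in $(1,\infty)$. Define
\[
\cM_w(k,b)=\Big(\frac w\theta\Big)^{b+k}\Big(\frac{1-\theta}{1-w}\Big)^k .
\]
Writing the coefficients in $\cS_{-n}$ and $\bar\cS_n$ as contour integrals, the second term of \eqref{K} becomes
\begin{equation}\label{double}
-\frac1{(2\pi\I)^2}\oint_{\Gamma_-}\frac{dw}w\oint_{\Gamma_+}\frac{dv}v\,\frac{\psi(w)\,\cM_v(n',x')}{\psi(v)\,\cM_w(n,x)}\,\Theta(w,v),
\end{equation}
where
\[
\Theta(w,v)=\sum_z\cM_w(0,z)\,\E_{B_0=z}\big[\cM_v(\tau,B_\tau)^{-1}\one_{\tau<n'}\big].
\]
Here $\Gamma_-$ surrounds $[0,u_*]$ inside $\{|w|<\theta\}$, and $\Gamma_+$ surrounds $1$ inside $\{|v|>\theta\}\setminus(-\infty,0)$. The sum over $z$ converges because it is restricted to $z>y_{n'}$ and $|w|<|v|$.

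\subsection{A common contour of descent}

Let
\[
\Pi(w)=\Big|\frac w\theta\Big|^{\theta/(1-\theta)}\frac{|1-w|}{1-\theta}.
\]
The lemniscate $\{\Pi=1\}$ is a figure eight with its node at $\theta$. It consists of a loop $\cL_-$ around $0$ and a loop $\cL_+$ around $1$. Put $r'=J(\theta)-\theta J'(\theta)$ and
\[
\Phi(w)=\log\varphi(w)-r'\log w+r\log(1-w).
\]
Then
\begin{equation}\label{Phi}
w(1-w)\Phi'(w)=J(w)-J(\theta)-J'(\theta)(w-\theta).
\end{equation}

\begin{lem}\label{lem:descent}
We have $J''<0$ on $(u_*,1)$ and $r>0$. Moreover $\Re\Phi<\Phi(\theta)$ on $\cL_-\setminus\{\theta\}$, and $\Re\Phi>\Phi(\theta)$ on $\cL_+\setminus\{\theta\}$.
\end{lem}

\begin{proof}
Let $J[w]=(J(w)-J(\theta))/(w-\theta)$. We show that $J''(\theta)<0$, and that $\Im J[w]<0$ at every point $w$ of the lemniscate with $\Im w>0$. Both quantities are linear in $\log\varphi$, and multiples of $\log w$ do not contribute. By \eqref{rep} it is enough to consider the functions
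\[
w,\qquad \log(w-u)\ \ (u<0),\qquad -\log(w-u)\ \ (u>1),\qquad \frac1{w-u}\ \ (0\le u<\theta).
\]
For the first one, $J''=-2$ and $\Im J[w]=-\Im w$. For $\log(w-u)$, $J(w)$ equals $u(1-u)/(w-u)$ plus an affine function, so
\[
J''(\theta)=\frac{2u(1-u)}{(\theta-u)^3},\qquad \Im J[w]=k(u)\Im w,\qquad k(u)=\frac{u(1-u)}{(\theta-u)|w-u|^2}.
\]
This settles the second and third cases.

For the fourth case we apply $-\partial_u$ to these formulas. The function $u(1-u)/(\theta-u)^3$ has a positive derivative on $[0,\theta)$, and $k'(0)>0$. It remains to show that $k'(u)>0$ for $u\in(0,\theta)$. We have
\[
\frac{k'(u)}{k(u)}=\frac1R-\frac{2(u-\Re w)}{|w-u|^2},\qquad \frac1R=\frac1u-\frac1{1-u}+\frac1{\theta-u}>0 .
\]
So $k'(u)\le0$ only if $w$ lies in the closed disc with center $u-R$ and radius $R$. On the boundary of this disc, with $s=u-\Re w$,
\[
|w|^2=u^2-2s(u-R),\qquad |1-w|^2=(1-u)^2+2s(1-u+R).
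\]
Hence $\log\Pi$ is a concave function of $s$ there. Its derivative at $s=0$ vanishes, because the value of $R$ satisfies $\theta(u-R)/u^2=(1-\theta)(1-u+R)/(1-u)^2$. Therefore $\Pi\le\Pi(u)<1$ on the boundary, and on the whole disc by the maximum principle. The disc misses the lemniscate, so $k'(u)>0$.

As $\theta\in(u_*,1)$ was arbitrary, $J$ is strictly concave on that interval. Since $J(1)=0$, this gives $r>0$.

Finally let $\Xi=\theta\log w+(1-\theta)\log(1-w)$, whose real part is constant on the lemniscate. By \eqref{Phi}, $d\Phi=-(J[w]-J'(\theta))\,d\Xi$. So along the lemniscate,
\[
d\Re\Phi=\Im J[w]\;d\Im\Xi .
\]
Starting from $\theta$, $\Im\Xi$ increases along the upper half of $\cL_-$ and decreases along the upper half of $\cL_+$. The claim follows by conjugation symmetry.
\end{proof}

We now choose the contours in \eqref{double}. Write $w=\theta e^{\delta\eta}$ and $v=\theta e^{\delta\zeta}$ with principal arguments, and put $\Pi_t(w)=\Pi(w)|w/\theta|^{A/(\delta L)}$. By \eqref{Phi} and the definitions of $\delta$ and $L$, for $w$ near $\theta$,
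\begin{equation}\label{taylor}
t\big(\Phi(w)-\Phi(\theta)\big)=-\tfrac13\eta^3+O(\delta|\eta|^4),\qquad L\log\Pi_t(w)=\Re(A\eta-\eta^2)+O(\delta|\eta|^3).
\end{equation}
Let $\Gamma_-$ be the level curve of $\Pi_t$ through $\theta e^{-m\delta}$, and let $\Gamma_+$ be the one through $\theta e^{(m+A+1)\delta}$. For large $t$ these are ovals around $0$ and $1$ respectively, and they converge to $\cL_-$ and $\cL_+$. In the variables $\eta$ and $\zeta$ they converge locally to branches of hyperbolas which depend only on $m$ and $A$. Their length within distance $\varepsilon$ of $\theta$ is $O(\varepsilon)$.

We have $\Pi_t(w)\ge\Pi_t(|w|)$, and $\Pi_t$ is unimodal on $(0,1)$. With \eqref{taylor} this gives, for $w\in\Gamma_-$, $v\in\Gamma_+$ and $t$ large,
\begin{equation}\label{contours}
|w|\le\theta e^{-m\delta},\qquad |v|\ge\theta e^{m\delta},\qquad \Pi_t(v)^L\le e^{-2}\,\Pi_t(w)^L,\qquad\Pi_t(w)\le1.
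\end{equation}
Moreover,
\begin{equation}\label{cubic}
t\Re\big(\Phi(w)-\Phi(\theta)\big)\le C-c|\eta|^3,\qquad t\Re\big(\Phi(v)-\Phi(\theta)\big)\ge c|\zeta|^3-C.
\end{equation}
Indeed, consider first a small fixed neighborhood of $\theta$. There the second expansion in \eqref{taylor} forces $\arg\eta$ to be close to $\pm3\pi/4$ when $|\eta|$ is large, and $\arg\zeta$ to be close to $\pm\pi/4$ when $|\zeta|$ is large. The first expansion then gives \eqref{cubic}. Outside the neighborhood, \eqref{cubic} follows from Lem.~\ref{lem:descent} and compactness, because $|\eta|^3,|\zeta|^3\le Ct$.

\subsection{The hitting expectation}

Let $\Theta^{\ge S}$ be defined like $\Theta$, with the further restriction $\tau\ge SL$.

\begin{lem}\label{lem:hit}
For $w\in\Gamma_-$, $v\in\Gamma_+$, $S\ge0$ and $t$ large,
\begin{equation}\label{hitbound}
\delta\,|\Theta^{\ge S}(w,v)|\le Ce^{-S}e^{C|\eta|^2+C|\zeta|}.
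\end{equation}
If $\eta$ and $\zeta$ converge as $t\to\infty$ and $n'/L\to\infty$, then $\delta\Theta(w,v)$ converges. The limit $\Theta_g(\eta,\zeta)$ depends only on $g$ and on the limit points.
\end{lem}

\begin{proof}
Let $\ell(k)=-k/(1-\theta)-A\delta^{-1}(1+k/L)$. By assumption $y_{k+1}\ge\ell(k)$, and by the definition of $\Pi_t$,
\begin{equation}\label{modM}
|\cM_w(k,b)|=|w/\theta|^{\,b-\ell(k)-A/\delta}\,\Pi_t(w)^{-k}.
\end{equation}
Cut time into blocks $[k_j,k_{j+1})$ with $k_j=j\lfloor L\rfloor$. By the Markov property,
\begin{equation}\label{blocks}
\Theta=\sum_{j\ge0}\sum_bU_j(b)\,\E_{B_{k_j}=b}\big[\cM_v(\tau,B_\tau)^{-1}\one_{\tau<\min\{k_{j+1},n'\}}\big],
\end{equation}
where $\tau$ now denotes the first hitting time from $k_j$ on, and
\[
U_j(b)=\sum_z\cM_w(0,z)\,\PP_{B_0=z}(B_{k_j}=b,\ \tau\ge k_j).
\]

The sum defining $U_j$ has cancellations which we must keep. Without the restriction $\tau\ge k_j$ it would equal $\cM_w(k_j,b)$. Decompose the excluded paths according to their last visit $(l,b')$ to $\{b'>y_{l+1}\}$ before time $k_j$. This gives
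\[
U_j(b)=\cM_w(k_j,b)-\sum_{l<k_j}\ \sum_{b'>y_{l+1}}\pi(l,b')\,\cM_w(l,b').
\]
Since $Q$ is doubly stochastic, $\pi(l,b')$ is the probability that the reversed walk started at $(k_j,b)$ first enters that set at $(l,b')$. So $\sum\pi\le1$. With $D=b-\ell(k_j)$, \eqref{contours} and \eqref{modM} yield
\[
|U_j(b)|\le2\,|\theta/w|^{A/\delta+\max\{-D,0\}}\,\Pi_t(w)^{-k_j}.
\]
They also give, for $\tau$ in the $j$th block,
\[
|\cM_v(\tau,B_\tau)|^{-1}\le|v/\theta|^{A/\delta}\,\Pi_t(v)^{k_j}\,e^{-\delta(B_\tau-\ell(\tau))},\qquad B_\tau>\ell(\tau).
\]

The process $R_k=B_{k_j+k}-\ell(k_j+k)-D$ is a random walk with mean step $A/(\delta L)$. Its steps are bounded above and have an exponential lower tail. If $D\ge0$, Doob's inequality gives
\[
\E\max_{k\le L}e^{-\delta(D+R_k)}\le Ce^{-\delta D}.
\]
If $D<0$, hitting within the block requires $\max_{k\le L}R_k>|D|$. Take $\sigma=\delta+\log|\theta/w|\le C\delta(1+|\eta|)$. By Doob's inequality again, the probability of this event is at most
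\[
e^{-\sigma|D|}e^{CL\sigma^2+A\sigma/\delta}\le Ce^{-\sigma|D|}e^{C|\eta|^2}.
\]
In both cases the term $(j,b)$ of \eqref{blocks} is at most $Ce^{-j-\delta|D|}e^{C|\eta|^2+C|\zeta|}$. This remains true if further restrictions are placed on $\tau$. Summing over $b$ and over $j\ge S-1$ proves \eqref{hitbound}.

For the convergence, it is enough by \eqref{hitbound} to treat $\Theta-\Theta^{\ge S}$ for an unbounded set of values of $S$. The estimate above, with a single block of length $SL$, lets us also restrict $\delta z$ to a compact set. The integrand is then bounded.

By Donsker's theorem, couple the walks so that
\[
W_t(s)=\delta\Big(B_{\lfloor sL\rfloor}-B_0+\frac{\lfloor sL\rfloor}{1-\theta}\Big)
\]
converges locally uniformly to a Brownian motion $W$ with variance $2s$. Let $T(\bz)=\inf\{s\ge0:\bz+W(s)\ge g(s)\}$. If $\delta z\to\bz$, the two parts of the second condition in $g_t\to g$ give
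\[
T(\bz)\le\liminf\tau/L\le\limsup\tau/L\le T(\bz-\varepsilon)\qquad\text{for every }\varepsilon>0.
\]
For each path $T$ is monotone, so $\tau/L\to T(\bz)$ for almost every pair $(\bz,W)$. Except for countably many $S$, the set $\{T=S\}$ is null. Finally,
\begin{equation}\label{Mlimit}
\cM_w(k,b)\longrightarrow e^{\eta\bz+\eta^2s}\quad\text{if}\quad k/L\to s\ \text{ and }\ \delta\big(b+k/(1-\theta)\big)\to\bz .
\end{equation}
Therefore $\delta(\Theta-\Theta^{\ge S})$ converges to
\[
\int e^{\eta\bz}\,\E\big[e^{-\zeta(\bz+W(T))-\zeta^2T}\one_{T<S}\big]\,d\bz.\qedhere
\]
\end{proof}

\subsection{Proof of Thm.~\ref{thm:kpz}}

To a label $n$ and a site $x$ associate the rescaled position
\[
\bz=\delta\Big(x+\frac{n-tJ(\theta)}{1-\theta}\Big).
\]
Fix $\bx_1>\dots>\bx_m$ and $\ba\in\mathbb R^m$. Let $n_i$ and $a_i$ be any sequences such that $(rt-n_i)/L\to\bx_i$ and the rescaled position of $(n_i,a_i)$ tends to $-\ba_i$. We compute the limit of \eqref{fred}.

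Note that
\[
\frac{\psi(w)}{\psi(\theta)\cM_w(n,x)}=\frac{e^{t(\Phi(w)-\Phi(\theta))}}{\cM_w\big(n-rt,\,x-(r'-r)t\big)},\qquad r'-r+\frac r{1-\theta}=\frac{J(\theta)}{1-\theta}.
\]
By \eqref{taylor} and \eqref{Mlimit}, for $n=n_i$ the left side converges to $\exp(-\eta^3/3+\bx_i\eta^2-\bz\eta)$. Its modulus equals
\[
e^{t\Re(\Phi(w)-\Phi(\theta))}\,\Pi(w)^{n-rt}\,|w/\theta|^{-\bz/\delta}.
\]
On the contours $|\log\Pi(w)|\le C\delta^2|\eta|^2$. So by \eqref{contours} and \eqref{cubic}, for $x\le a_i$ this modulus is at most $Ce^{m\bz-c|\eta|^3}$. In the same way the factor in $v$ is at most $Ce^{m\bz'-c|\zeta|^3}$.

By Lem.~\ref{lem:hit} and dominated convergence, $\delta^{-1}$ times \eqref{double} is bounded by $Ce^{m(\bz+\bz')}$ and converges to
\[
-\frac1{(2\pi\I)^2}\iint e^{(\zeta^3-\eta^3)/3+\bx_i\eta^2-\bx_j\zeta^2-\bz\eta+\bz'\zeta}\,\Theta_g(\eta,\zeta)\,d\eta\,d\zeta,
\]
where the integral is over the limiting hyperbolas.

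For $i<j$, the local limit theorem shows that $\delta^{-1}Q^{n_j-n_i}$ converges to the Gaussian kernel of variance $2(\bx_i-\bx_j)$. It is bounded by $Ce^{-m|\bz-\bz'|}$, as one sees by integrating
\[
Q^{n'-n}(x,x')=\frac1{2\pi\I}\oint\frac{\cM_w(n',x')}{\cM_w(n,x)}\,\frac{dw}w
\]
over the circles $|w|=\theta e^{\pm m\delta}$.

After conjugation by $e^{(m-i)\bz-(m-j)\bz'}$, both terms of $\delta^{-1}K$ are at most $Ce^{\bz}$ on the range of $\bar\chi_a$. By Hadamard's inequality the Fredholm series converges to the corresponding series on $\{1,\dots,m\}\times\mathbb R$. This limit is determined by $g$, $\bx$, $\ba$ and $A$. It involves neither $\varphi$ nor $\theta$.

To identify it, take $\varphi(w)=e^{w-1}$ and $\theta=1/2$, so that $t=2\delta^{-3}$ and $L=\delta^{-2}$. Initial data with $g_t\to g$ are obtained by discretizing Lipschitz minorants increasing to $g$, after enlarging $A$ if needed. By \cite[Prop.~3.6]{MQR}, recalled in \cite[Sec.~3.4]{MR}, with
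\[
n_i=\tfrac12\delta^{-3}-\delta^{-2}\bx_i-\tfrac12\delta^{-1}\ba_i+1,\qquad a_i=2\delta^{-2}\bx_i-2,
\]
the TASEP probability converges to $\PP(\fh(1,\bx_i)\le\ba_i,\ i\in\set m)$. These sequences are among those allowed above. Hence $\PP(\fh_t(\bx_i)<\ba_i,\ i\in\set m)$ has this same limit for every $\varphi$ and $\theta$. \qed

\section{Factorization of admissible laws}\label{sec:factor}

Here we prove (b)$\Rightarrow$(c), assuming Prop.~\ref{prop:left}. We use the Edrei--Thoma theorem \cite{Edr,Tho} in the following form. If $f(w)=\sum_{k\ge0}f_kw^k$ has $f_0=1$ and $\det[f_{\kappa_i-i+j}]\ge0$ for every partition $\kappa$, then
\[
f(w)=e^{\gamma w}\prod_i\frac{1+\beta_iw}{1-\alpha_iw}
\]
with non-negative summable parameters.

\subsection{Removing poles}

Let $H$ be step-positive with $H(1)=1$, and let $\alpha<1$ be the inner radius of convergence of its Laurent series. Suppose that $\alpha>0$. By log-concavity, $h^{(1)}_{l-1}/h^{(1)}_l$ decreases to $\alpha$ as $l\to-\infty$.

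Sum $G_H(0,\lambda)$ over $\lambda_1\le l$. The first row becomes $(h^{(j)}_{l+1-j})_j$. Divided by $h^{(1)}_l$, it converges as $l\to-\infty$ to $(s^{j-1})_j$, where $s=\alpha/(1-\alpha)$. Now subtract $s$ times each column from the next one, and use
\[
\frac z{1-z}-s=\frac z{1-z}\cdot\frac{1-\alpha/z}{1-\alpha}.
\]
The limiting determinant is $G_{\tilde H}(0,(\lambda_2,\dots,\lambda_N))$, where $\tilde H=H\cdot(1-\alpha/z)/(1-\alpha)$. So $\tilde H$ is a step-positive probability generating function, with inner radius at most $\alpha$.

Repeating this produces radii $\alpha_1\ge\alpha_2\ge\cdots$. Fix a non-real $z$ with $\alpha_1<|z|<1$ and $H(z)\ne0$. At every stage the coefficients are non-negative, so
\[
\prod_i\frac{|1-\alpha_i/z|}{1-\alpha_i/|z|}\le\frac{H(|z|)}{|H(z)|}.
\]
Hence only finitely many $\alpha_i$ exceed $1/4$. The removed factors are allowed in \eqref{rep}, so we may assume that $\varphi$ is analytic for $1<|w|<4$.

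\subsection{Separating right and left jumps}

Put $\zeta=w-1$, and choose $\rho\in(2,3)$ such that $\varphi$ has no zeros on $|\zeta|=\rho$. Write $\la f\ra_\circ=\frac1{2\pi\I}\oint_{|\zeta|=\rho}f\,d\zeta/\zeta$. Multiplying by a power of $w$, we may assume that $\varphi$ has winding number zero on this circle. Then $\varphi=\varphi_+\varphi_-$, where $\varphi_+$ is analytic and zero-free for $|\zeta|\le\rho$, $\varphi_-$ is analytic and zero-free for $|\zeta|\ge\rho$, and $\varphi_-(\infty)=1$.

\begin{lem}\label{lem:toeplitz}
Let $\sigma=\sigma_+\sigma_-$ be a factorization of this kind, and let $T_n=[\la\sigma\zeta^{i-j}\ra_\circ]_{i,j\in\set n}$. Then $\det T_n\neq0$ for large $n$. Let $f_1,\dots,f_k$ be continuous on the circle.
\begin{enumerate}
\item[(i)] If $A_n$ is obtained from $T_n$ by replacing $\zeta^i$ with $f_i$ in the first $k$ rows, then
\[
\det A_n/\det T_n\longrightarrow\sigma_+|_{\zeta=0}^{-k}\,\det\big[\la\sigma_+f_i\zeta^{-j}\ra_\circ\big]_{i,j\in\set k}.
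\]
\item[(ii)] If instead $\zeta^{n-k+i}$ is replaced with $\zeta^{n-k}f_i$ in the last $k$ rows, the limit is $\det[\la\sigma_-f_i\zeta^{-j}\ra_\circ]_{i,j\in\set k}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a continuous zero-free symbol with winding number zero, the infinite Toeplitz matrix $T$ is invertible, $T_n$ is invertible for large $n$, and $T_n^{-1}\to T^{-1}$ strongly \cite[Thm.~2.11]{BS}. We apply this after rescaling the circle to have radius one.

The ratio in (i) is the determinant of the upper left $k\times k$ block of $A_nT_n^{-1}$. It therefore converges to $\det[\la\sigma f_iq_j\ra_\circ]$, where $q_j$ is the series in $\zeta^{-1},\zeta^{-2},\dots$ such that $\la\sigma\zeta^iq_j\ra_\circ=\one_{i=j}$ for $i\ge1$. Since $\la\sigma\zeta^i\,\zeta^{-j}/\sigma_-\ra_\circ=[\zeta^{j-i}]\sigma_+$, the functions $\zeta^{-j}/\sigma_-$ are triangular combinations of the $q_j$, with diagonal coefficient $\sigma_+|_{\zeta=0}$. This proves (i). Part (ii) follows by substituting $1/\zeta$ for $\zeta$ and reversing the order of the rows and columns.
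\end{proof}

The entries of $G_H(0,\lambda)$ are $\la\varphi\,(\zeta/w)\,w^{\lambda_i}\zeta^{i-j}\ra_\circ$. Apply (ii) with $\sigma=\varphi\zeta/w$ and $f_i=w^{\lambda_i}\zeta^i$, where $0\le\lambda_1\le\dots\le\lambda_k$. With $H_-(z)=\varphi_-(1/z)$ we obtain
\[
G_{H_-}(0,\lambda)=\lim_{n\to\infty}\frac{G_H\big(0,(0,\dots,0,\lambda_1,\dots,\lambda_k)\big)}{G_H\big(0,(0,\dots,0)\big)}\ge0,
\]
where the determinants on the right have size $n$. So the power series $H_-$ is step-positive.

Next let $\kappa$ be a partition with at most $k$ parts, and put $l_i=i-\kappa_i$. The minor $\det[h^{(n-1)}_{l_i-j}]$ is non-negative by Lem.~\ref{lem:minors}. As in the proof of that lemma, it equals
\[
\det\big[\la\sigma\,\zeta^{k+1}w^{l_i-k-1}\zeta^{-j}\ra_\circ\big],\qquad\sigma=\varphi\,(w/\zeta)^{k-1}.
\]
In the rows $i>k$, unitriangular operations replace $\zeta^{k+1}w^{i-k-1}$ by $\zeta^i$. So (i) applies with $\sigma_+=\varphi_+$. In the limiting determinant, column operations replace $\zeta^{k-j}$ by $w^{k-j}$, and the limit becomes
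\[
\varphi_+(1)^{-k}\det\big[[w^{\kappa_i-i+j}]\varphi_+\big]_{i,j\in\set k}.
\]
Dividing by the same limit for $\kappa=\emptyset$, we see that $\varphi_+/\varphi_+(0)$ satisfies the hypothesis of the Edrei--Thoma theorem. The resulting $\alpha_i$ are less than $1$, since $\varphi_+$ is analytic for $|w-1|\le\rho$.

It follows that $1/\varphi_+$ is analytic near $[0,\infty)$. Therefore $H_-(z)=H(z)/\varphi_+(1/z)$ continues analytically along $[0,1)$, and it stays bounded as $z\uparrow1$. Its coefficients are non-negative, so they are summable by Pringsheim's theorem. Applying Prop.~\ref{prop:left} to $H_-$ and normalizing at $w=1$ gives \eqref{rep}. \qed

\appendix

\section{Laws with left jumps only}\label{app}

\begin{prop}\label{prop:left}
Let $H=\sum_{l\ge0}h_lz^l$ be step-positive, with $h_0=1$ and $H(1)<\infty$. Then
\[
H(z)=\prod_i(1+\beta_iz)\,\exp\int_{[0,1)}\frac z{1-uz}\,\nu(du),
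\]
where $\beta_i\ge0$, $\sum_i\beta_i<\infty$ and $\int(1-u)^{-1}\nu(du)<\infty$.
\end{prop}

\subsection{Toeplitz determinants and Pad\'e approximants}

For $j\ge-1$ and $n,x\ge0$, let
\[
Z_j(n,x)=\det\big[h^{(n+j)}_{x+i-l}\big]_{i,l\in\set n}.
\]
Thus $Z_j(0,x)=Z_j(n,0)=1$. Replace $H$ by $He^{\varepsilon z}$. By the Cauchy--Binet formula, Lem.~\ref{lem:minors} and the total positivity of the sequence $\varepsilon^l/l!$, all the $Z_j(n,x)$ become strictly positive. This is the only positivity which we will use, and we remove $\varepsilon$ at the end. Write $Z=Z_0$ and $Z^\pm=Z_{\pm1}$.

For $n,x\ge1$, the Desnanot--Jacobi identity gives
\begin{align}
Z(n,x)^2&=Z(n,x+1)Z(n,x-1)+Z^-(n+1,x)Z^+(n-1,x),\label{I}\\
Z(n,x)^2&=Z(n+1,x)Z(n-1,x)+Z^-(n,x+1)Z^+(n,x-1).\label{II}
\end{align}
For \eqref{I} it is applied to the matrix of $Z^-(n+1,x)$. For \eqref{II} it is applied to the matrix
\[
\Big[[z^x]\,(1/z-1)^i\,z^{n-l}(1-z)^l\,H_{n+1}\Big]_{0\le i,l\le n},
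\]
which is that of $Z(n+1,x)$ written in other bases.

Fix $n\ge1$, and let $D_k(x)=Z_{n-k}(k,x)$, $k\le n+1$, be the Toeplitz determinants of $H_n$. For $k\le n$ there is a unique polynomial $Q_{k,x}$ of degree at most $k$ such that $Q_{k,x}(0)=1$ and $H_nQ_{k,x}$ has no terms of degrees $x+1,\dots,x+k$. Let $P_{k,x}$ be the part of $H_nQ_{k,x}$ of degree at most $x$. By Cramer's rule,
\[
[z^x]P_{k,x}=\frac{D_{k+1}(x)}{D_k(x)},\qquad P_{k,x}(1)=\frac{Z_{n-k}(k+1,x)}{Z_{n-k}(k,x)}.
\]
By uniqueness, $Q_{k,x}-Q_{k,x-1}$ and $Q_{k-1,x}-Q_{k,x}$ are both multiples of $zQ_{k-1,x-1}$. Comparing top coefficients, and using the Desnanot--Jacobi identity in the second case, gives the classical relations
\begin{equation}\label{frob}
P_{k,x}=P_{k,x-1}+c_{k,x}\,zP_{k-1,x-1},\qquad P_{k-1,x}=P_{k,x}+u_{k,x}\,zP_{k-1,x-1},
\end{equation}
with
\[
c_{k,x}=\frac{D_{k+1}(x)D_{k-1}(x-1)}{D_k(x)D_k(x-1)}>0,\qquad u_{k,x}=\frac{D_k(x+1)D_{k-1}(x-1)}{D_k(x)D_{k-1}(x)}>0.
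\]
Write $P_x=P_{n,x}$, $\tilde P_x=P_{n-1,x}$, $c_x=c_{n,x}$ and $u_x=u_{n,x}$, with $u_0=0$. We have $P_0=\tilde P_0=1$, so all these polynomials have non-negative coefficients. Setting $k=n$ and $z=1$ in \eqref{frob} gives
\begin{align}
Z(n+1,x)Z(n,x-1)&=Z(n+1,x-1)Z(n,x)+Z^-(n+1,x)Z^+(n,x-1),\label{III}\\
Z^+(n,x)Z(n,x)&=Z(n+1,x)Z^+(n-1,x)+Z(n,x+1)Z^+(n,x-1).\label{IV}
\end{align}
Identity \eqref{III} also holds, trivially, for $n=0$.

\subsection{A discrete Monge--Amp\`ere estimate}

Let $f=\log Z$ and $\kappa=\log H(1)$. Define
\begin{gather*}
g(n,x)=f(n+1,x)-f(n,x),\qquad d(n,x)=f(n,x+1)-f(n,x),\\
a(n,x)=d(n,x-1)-d(n,x),\qquad b(n,x)=g(n-1,x)-g(n,x),\\
\omega(n,x)=g(n,x+1)-g(n,x)=d(n+1,x)-d(n,x).
\end{gather*}
By \eqref{I}, \eqref{II} and \eqref{III}, $a$, $b$ and $\omega$ are non-negative. It follows that
\begin{equation}\label{lip}
0\le g(n,x)\le g(0,x)\le\kappa,\qquad 0\le d(n,x-1)\le f(n,x)/x\le\kappa n/x .
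\end{equation}

\begin{lem}\label{lem:small}
For $n\ge2$ we have $u_x\le e^\kappa$ and $\sum_xc_x\le e^\kappa$. Along some sequence of values of $n$, $\sup_xc_{x+1}u_x\to0$.
\end{lem}

\begin{proof}
At $z=1$, \eqref{frob} gives
\[
c_{x+1}\le e^{g(n,x+1)}-e^{g(n,x)}\le e^\kappa\omega(n,x),
\]
and the bound on $\sum c_x$ follows. Next let $U(n,x)\in(0,1)$ be the last term of \eqref{IV} divided by its left side. Then $u_x=U(n-1,x)e^{\omega(n-1,x)}\le e^\kappa U(n-1,x)$.

Put $R=Z^+/Z$. Identity \eqref{IV} reads $R(n,x)=e^{-b}R(n-1,x)+e^{-a}R(n,x-1)$, so $R(n,x)\le\binom{n+x}x\le(n+1)^x$. It also gives $1-U(n,x)=e^{-b}R(n-1,x)/R(n,x)$. Summing $U\le-\log(1-U)$ over $n$, we get
\begin{equation}\label{edge}
\sum_{n=1}^NU(n,x)\le\kappa+x\log(N+1).
\end{equation}
This controls small $x$.

For large $x$, put $W=1-e^{-\omega}$. Multiplying \eqref{I} by \eqref{II} and comparing with \eqref{III} gives, at the point $(n,x)$,
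\[
ab\le(e^a-1)(e^b-1)=W(n-1,x)\,W(n,x-1)\le\tfrac12W(n-1,x)^2+\tfrac12W(n,x-1)^2 .
\]
On the other hand $\omega^2-ab$ is a discrete divergence:
\begin{align*}
\omega(n,x)^2-a(n,x)b(n,x)={}&\big[g(n,x+1)\omega(n,x)-g(n,x)\omega(n,x-1)\big]\\
&+\big[g(n,x)a(n+1,x)-g(n-1,x)a(n,x)\big].
\end{align*}
Sum over $1\le n\le N$ and $x\ge X$, where $1\le X\le N$. The first bracket contributes at most $0$, and the second at most $\kappa\,d(N+1,X-1)$. Using the bound on $ab$ and then \eqref{lip},
\[
\sum(\omega^2-W^2)\le\kappa\,d(N+1,X-1)+\tfrac12\sum_x\omega(0,x)+\tfrac12\sum_{n\le N}\omega(n,X-1)\le CN/X.
\]
Since $0\le\omega\le\kappa$, we have $\omega^2-W^2\ge c\,\omega^3$. Take $X=\lceil N^{1/3}\rceil$. By the last bound and \eqref{edge}, there is an $n\in[2,N]$ with
\[
\sum_{x\le X}u_x+\sum_{x\ge X}\omega(n,x)^3\le CN^{-1/3}\log N .
\]
For this $n$, the product $c_{x+1}u_x$ is small in both ranges of $x$.
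\end{proof}

\subsection{Proof of Prop.~\ref{prop:left}}

Fix $n\ge2$. The coefficients of $P_x$ increase with $x$, and $P_x(1)=e^{g(n,x)}\le H(1)$. So $P_x$ converges to a summable series $P_\infty$. Then $Q_{n,x}$ converges to a polynomial $Q_\infty$ of degree at most $n$, with $Q_\infty(0)=1$ and $HQ_\infty/(1-z)^n=P_\infty$. Letting $z\uparrow1$ forces $Q_\infty=(1-z)^n$. Thus $P_\infty=H$, and in particular $\sum_xc_x=h_1$.

By \eqref{frob}, $u_x=[z](\tilde P_x-P_x)$, and $[z]\tilde P_x$ increases with $x$. Hence $u_x-u_{x-1}\ge-c_x$, and $\sum_x|u_x-u_{x-1}|\le3e^\kappa$.

Let $0\le z\le e^{-\kappa}/2$ and $\varrho_x=\tilde P_x(z)/P_x(z)$. From \eqref{frob},
\[
H(z)=\prod_{x\ge0}(1+c_{x+1}z\varrho_x),\qquad \varrho_x=1+\frac{u_xz\varrho_{x-1}}{1+c_xz\varrho_{x-1}}\in[1,2].
\]
The errors $e_x=\varrho_x-(1-u_xz)^{-1}$ satisfy $e_0=0$ and
\[
|e_x|\le u_xz\,\big(|e_{x-1}|+4z|u_x-u_{x-1}|+4zc_x\big).
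\]
Since $u_xz\le1/2$, summing gives $\sum_x|e_x|\le C$. Using the same inequality once more, $\sum_xc_{x+1}|e_x|\le C\sup_xc_{x+1}u_x$. Along the sequence of Lem.~\ref{lem:small}, therefore,
\[
\log H(z)=\sum_{x\ge0}\log\Big(1+\frac{c_{x+1}z}{1-u_xz}\Big)+o(1)=\int\frac z{1-sz}\,\nu_n(ds)+o(1),
\]
where $\nu_n$ is the sum of the Lebesgue measures on the intervals $[u_x-c_{x+1},u_x]$.

The measures $\nu_n$ have mass $h_1$ and are supported in $[-h_1,e^\kappa]$. On $(-\infty,0)$ their densities are integer-valued and non-decreasing. By Helly's theorem, a subsequential limit restricted to $(-\infty,0)$ is a sum of Lebesgue measures on intervals $[-\beta_i,0)$, with $\sum_i\beta_i\le h_1$. These give the factors $1+\beta_iz$. Call the rest of the limit $\nu$.

The function $\int z(1-uz)^{-1}\nu(du)=\log H(z)-\sum_i\log(1+\beta_iz)$ has non-negative Taylor coefficients. It continues analytically along $[0,1)$ and is bounded there. By Pringsheim's theorem, $\nu$ is carried by $[0,1)$ and $\int(1-u)^{-1}\nu(du)<\infty$.

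This proves the proposition for $He^{\varepsilon z}$, for every $\varepsilon>0$. A compactly supported measure is determined by its moments, so the measures obtained for different $\varepsilon$ differ only by the corresponding multiple of $\delta_0$. Letting $\varepsilon\to0$ gives the result for $H$. \qed

\begin{thebibliography}{BLSZ23}

\bibitem[ASW52]{ASW} M. Aissen, I. J. Schoenberg and A. M. Whitney. On the generating functions of totally positive sequences I. \emph{J. Analyse Math.} 2 (1952).

\bibitem[Ara20]{Ara} Y. Arai. The KPZ fixed point for discrete time TASEPs. \emph{J. Phys. A} 53 (2020).

\bibitem[AE70]{AE} R. J. Arms and A. Edrei. The Pad\'e tables and continued fractions generated by totally positive sequences. In \emph{Mathematical Essays Dedicated to A. J. Macintyre}, Ohio Univ. Press, 1970.

\bibitem[BL18]{BL} J. Baik and Z. Liu. Fluctuations of TASEP on a ring in relaxation time scale. \emph{Comm. Pure Appl. Math.} 71 (2018).

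\bibitem[BLSZ23]{BLSZ} E. Bisi, Y. Liao, A. Saenz and N. Zygouras. Non-intersecting path constructions for TASEP with inhomogeneous rates and the KPZ fixed point. \emph{Comm. Math. Phys.} 402 (2023).

\bibitem[BF08]{BF} A. Borodin and P. L. Ferrari. Large time asymptotics of growth models on space-like paths I: PushASEP. \emph{Electron. J. Probab.} 13 (2008).

\bibitem[BFPS07]{BFPS} A. Borodin, P. L. Ferrari, M. Pr\"ahofer and T. Sasamoto. Fluctuation properties of the TASEP with periodic initial configuration. \emph{J. Stat. Phys.} 129 (2007).

\bibitem[BS99]{BS} A. B\"ottcher and B. Silbermann. \emph{Introduction to Large Truncated Toeplitz Matrices}. Springer, 1999.

\bibitem[BD02]{BD} D. Bump and P. Diaconis. Toeplitz minors. \emph{J. Combin. Theory Ser. A} 97 (2002).

\bibitem[DV21]{DV} D. Dauvergne and B. Vir\'ag. The scaling limit of the longest increasing subsequence. arXiv:2104.08210.

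\bibitem[DW08]{DW} A. B. Dieker and J. Warren. Determinantal transition kernels for some interacting particles on the line. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008).

\bibitem[Edr52]{Edr} A. Edrei. On the generating functions of totally positive sequences II. \emph{J. Analyse Math.} 2 (1952).

\bibitem[FMP26]{FMP} L. Ferroni, A. H. Morales and G. Panova. Skew shapes, Ehrhart positivity and beyond. \emph{Proc. Lond. Math. Soc.} 133 (2026). arXiv:2503.16403.

\bibitem[LL25]{LL} Y. Liao and Z. Liu. Multipoint distributions of the KPZ fixed point with compactly supported initial conditions. Preprint, 2025.

\bibitem[MQR21]{MQR} K. Matetski, J. Quastel and D. Remenik. The KPZ fixed point. \emph{Acta Math.} 227 (2021).

\bibitem[MR23]{MR} K. Matetski and D. Remenik. TASEP and generalizations: method for exact solution. \emph{Probab. Theory Related Fields} 185 (2023). arXiv:2107.07984.

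\bibitem[MR25]{MR2} K. Matetski and D. Remenik. Exact solution of TASEP and variants with inhomogeneous speeds and memory lengths. arXiv:2301.13739.

\bibitem[QS23]{QS} J. Quastel and S. Sarkar. Convergence of exclusion processes and the KPZ equation to the KPZ fixed point. \emph{J. Amer. Math. Soc.} 36 (2023).

\bibitem[Sas05]{Sas} T. Sasamoto. Spatial correlations of the 1D KPZ surface on a flat substrate. \emph{J. Phys. A} 38 (2005).

\bibitem[Sch97]{Sch} G. M. Sch\"utz. Exact solution of the master equation for the asymmetric exclusion process. \emph{J. Stat. Phys.} 88 (1997).

\bibitem[Tho64]{Tho} E. Thoma. Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe. \emph{Math. Z.} 85 (1964).

\bibitem[Yel17]{Yel1} D. Yeliussizov. Duality and deformations of stable Grothendieck polynomials. \emph{J. Algebraic Combin.} 45 (2017).

\bibitem[Yel20]{Yel2} D. Yeliussizov. Positive specializations of symmetric Grothendieck polynomials. \emph{Adv. Math.} 363 (2020). arXiv:1907.06985.

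\end{thebibliography}

\end{document}
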